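# COUNTING POINTS IN TOPOLOGICAL LATTICES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give short proofs of Tressl's two theorems on the interpretation of arithmetic in lattices of closed sets and of convex sets. The proofs need neither a first order description of arcs nor results on weak monadic second order logic. For closed sets the argument also removes a hypothesis and a parameter.

## Contents

1. Introduction
2. Finite sets and their sizes
3. Posets of convex sets
4. Posets of closed definable sets
5. Tressl's paper and earlier work

## 1. INTRODUCTION

By a *poset of sets* we mean a family $L$ of subsets of a set $X$ that contains $\emptyset$ and all singletons, ordered by inclusion. Let $K$ be an ordered field and let $M$ be an expansion of the ordered $K$-vector space $K$. Two kinds of posets concern us:

- Definable convex subsets of $K^n$, for instance all closed convex subsets of $\mathbb{R}^n$.
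- Definable closed subsets of an open set in $K^n$, for instance the closed semi-algebraic sets, or all closed subsets of $\mathbb{R}^n$.

The two main theorems of [Tressl2016], numbered 5.2 and 6.2 there, say that under suitable hypotheses such posets interpret arithmetic when $n\ge 2$. The first answers a question from [Grzego1951]. We reprove both in full, as 3.1 and 4.4 below.

The larger saving is for closed sets. Tressl first recognises the arcs among the members of $L$ and then defines finite sets as discrete subsets of arcs. Multiplication is obtained from weak monadic second order structures living on an arc. However, arcs need not be recognised. A set is finite just if *every* non-discrete member of $L$ contains a discrete copy of it. To see that this test is correct, it suffices that one of the members being quantified over is a segment. Multiplication is then defined by counting $a$ classes of $b$ points each.

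Section 2 carries this out in an arbitrary poset of sets. Section 3, which is independent of the others, treats convex sets. There one relation, lying on the same member of a parallel family of hyperplanes, yields boundedness, the field and the finite sets. Section 4 supplies the geometry needed to apply section 2 to closed sets. Section 5 compares the proofs with earlier ones and records what is borrowed.

For interpretations we refer to [Hodges1993] and for o-minimality to [vdDries1998]. Definability in $M$ always allows parameters, so all affine maps between powers of $K$ are definable. We identify the points of $X$ with the atoms of $L$, so that $p\in A$ is a formula of $(L,\subseteq)$. Statements such as "$C$ is the disjoint union of $C_1$ and $C_2$" or "$A\setminus\{p\}\in L$" are therefore first order, whether or not $L$ is a lattice.

## 2. Finite sets and their sizes

In this section $L$ is a poset of subsets of $X$ that contains all finite subsets of $X$.

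**2.1. Definition.** Let $A,B,C\in L$.

(i) $A$ is **$L$-discrete** if $A\setminus\{p\}\in L$ for all $p\in A$.

(ii) We write $p\sim_C q$ if $p,q\in C$ and, whenever $C$ is the disjoint union of two members of $L$, the points $p$ and $q$ lie in the same one. This is an equivalence relation on $C$.

(iii) We write $A\approx B$ if for some $C\in L$ the restriction of $\sim_C$ to $(A\setminus B)\times(B\setminus A)$ is the graph of a bijection $A\setminus B\longrightarrow B\setminus A$.

All three notions are 0-definable in $L$. Finite sets are $L$-discrete. Whatever the witness $C$ looks like, $A\approx B$ implies that $A$ and $B$ have the same cardinality.

**2.2. Proposition.** *Suppose that*

(a) *for any distinct points $p_1,q_1,\dots,p_k,q_k$ there is some $C\in L$ such that $\sim_C$ has distinct infinite classes $\Gamma_1,\dots,\Gamma_k$ with $p_i,q_i\in\Gamma_i$, and*

(b) *there is an infinite $S\in L$ such that every $L$-discrete member of $L$ contained in $S$ is finite.*

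*Then the relation*
$$E(A,B)\iff A\text{ and }B\text{ are finite and }|A|=|B|$$
*is 0-definable in $L$, and $L$ interprets $(\mathbb{N},+,\cdot)$ without parameters. The formulas do not depend on $L$.*

*Proof.* By (a), finite sets of equal size are related by $\approx$. We claim that $A\in L$ is finite if and only if

$(*)$ every $Y\in L$ that is not $L$-discrete contains an $L$-discrete $B\in L$ with $A\approx B$.

Suppose $A$ is finite. Any such $Y$ is infinite, and every $B\subseteq Y$ of size $|A|$ will do. Conversely, suppose $(*)$ holds. The set $S$ from (b) is not $L$-discrete, so we may take $Y=S$. Then $B$ is finite by (b), and hence so is $A$.

Thus $E(A,B)$ is defined by the conjunction of $(*)$ and $A\approx B$. Since $X$ is infinite, we may identify the $E$-classes with $\mathbb{N}_0=\{0,1,2,\dots\}$. We have $a+b=c$ just if $a$ and $b$ have disjoint representatives whose union represents $c$. We have $a\cdot b=c$ just if there are representatives $A$ of $a$ and $P$ of $c$, and some $C\in L$, such that

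- each point of $P$ is $\sim_C$-equivalent to exactly one point of $A$, and
- for each $p\in A$, the finite set $\{q\in P\mid q\sim_C p\}$ represents $b$.

Indeed, these conditions split $P$ into $a$ sets of size $b$. Conversely, use (a) to find $C$ with $a$ distinct infinite classes, and take from each of them one point for $A$ and $b$ points for $P$. □

## 3. Posets of convex sets

We write $[a,b]$ for the segment with endpoints $a,b\in K^n$. Lines and hyperplanes are understood to be affine. The following is [Tressl2016, 5.2].

**3.1. Theorem.** *Let $M$ be any expansion of the ordered $K$-vector space $K$. Let $L$ be the poset of definable convex subsets of $K^n$ and let $\overline L$ consist of its closed members. Then the closure map $L\longrightarrow\overline L$, and hence $\overline L$, is 0-definable in $L$. In the poset $\overline L$ the following hold.*

(i) *The set of segments is 0-definable.*

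(ii) *The set of affine subspaces is 0-definable.*

(iii) *The set of bounded members is 0-definable.*

(iv) *If $n\ge2$ and $o\ne e$ are points of a line $\ell$, then the ordered field structure carried from $K$ to $\ell$ by $t\mapsto o+t(e-o)$ is definable from $o$ and $e$.*

*Suppose further that $n\geq 2$ and that*

$(\dagger)$ *every bounded definable subset of $K$ without accumulation points in $K$ is finite.*[^1]

*Then:*

(v) *There is a formula $\varphi(x,u,v,w)$ such that, for every line $\ell$, the sets defined by $\varphi(x,\ell,H,C)$ with $H,C\in\overline L$ are exactly the finite sets of points of $\ell$.*

(vi) *$\overline L$ interprets $(K,+,\cdot,\le,\mathbb{Q})$ without parameters.*

*None of the formulas depends on $K$, $M$ or $n$.*

[^1]: This is how we read "discrete in $M$" in [Tressl2016]. Reading it as "discrete as a subspace" gives a stronger hypothesis, so that case is covered too.

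*Proof.* Segments and affine subspaces belong to $\overline L$.

(i). In both posets, $[a,b]$ is the least member containing $a$ and $b$.

*The closure map.* The closure $\overline C$ of $C\in L$ is definable and convex. So it suffices to show that
$$p\in\overline C\iff [q,p]\setminus\{p\}\subseteq C\ \text{ for some }q\in C.$$
The implication from right to left is clear. Let $p\in\overline C$. The affine hull $A$ of $C$ is closed, so it contains $p$. Let $q$ be the barycentre of an affine basis of $A$ chosen from $C$. Then $C$ is a neighbourhood of $q$ in $A$. Given $0\le\lambda<1$, choose $p'\in C$ so close to $p$ that $q'=q+\frac{\lambda}{1-\lambda}(p-p')$ lies in $C$. Then
$$(1-\lambda)q+\lambda p=(1-\lambda)q'+\lambda p'\in C.$$

(ii). Three points are collinear just if one lies on the segment between the other two. A nonempty set is an affine subspace just if it contains the line through any two distinct points of it.

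In particular lines are 0-definable, and so are hyperplanes, being the maximal proper affine subspaces. For a hyperplane $H$, write $x\equiv_H y$ if $x$ and $y$ lie on a common hyperplane that is equal to or disjoint from $H$. This is a 0-definable relation of $x,y,H$. If $H$ is a fibre of the affine function $f:K^n\longrightarrow K$, it says that $f(x)=f(y)$.

(iii). A set $C$ is bounded just if every affine function is bounded on it. Equivalently, for every hyperplane $H$ there is a segment $S$ such that each point of $C$ is $\equiv_H$-equivalent to a point of $S$.

(iv). Let $T$ be the set of collinear triples $(a,b,c)$ with $a\neq b$. The *ratio* $r(a,b,c)$ is the element $t\in K$ with $c=a+t(b-a)$. Call two triples $(a,b,c),(a',b',c')\in T$ *aligned* if for some hyperplane $H$
$$a\equiv_H a',\qquad b\equiv_H b',\qquad c\equiv_H c',\qquad a\not\equiv_H b.$$

<u>Claim.</u> Two triples have the same ratio if and only if both are aligned with a third.

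*Proof of the claim.* For affine $f$ with $f(a)\ne f(b)$ we have $r(a,b,c)=\frac{f(c)-f(a)}{f(b)-f(a)}$. Hence aligned triples have the same ratio.

Now let $(a,b,c)$ and $(a',b',c')$ have ratio $t$. Choose affine functions $f,g$ with $f(a)=g(a')=0$ and $f(b)=g(b')=1$. We may assume that their linear parts are independent: as $n\geq2$ there are infinitely many choices for the linear part of $g$, and at most one is a multiple of that of $f$. Then $(f,g):K^n\longrightarrow K^2$ is onto. Take preimages $a''$ of $(0,0)$ and $b''$ of $(1,1)$. The triple $(a'',b'',a''+t(b''-a''))$ is aligned with the first triple through $f$ and with the second through $g$. □

So the set $K$ is interpreted without parameters as $T$ modulo equality of ratios. Given $o\ne e$ on $\ell$, the bijection $x\mapsto r(o,e,x)$ identifies $\ell$ definably with $K$. Under this identification $r$ becomes the definable operation $r(a,b,c)=\frac{c-a}{b-a}$ on $\ell$. The midpoint $m(x,y)$ is definable: it is $x$ if $x=y$, and otherwise it is the unique $z$ with $r(x,y,z)=r(y,x,z)$. Now (iv) follows from
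$$\begin{aligned}
x+y=z&\iff m(x,y)=m(0,z),\\
x\cdot y=z&\iff y=z=0,\ \text{ or }\ y\ne0\text{ and }r(0,y,z)=x,\\
x\le0&\iff 0\in[x,1].
\end{aligned}$$

(v). A point $z\in C$ is *extreme* if it is an endpoint of every segment in $C$ that contains it. For $C\in\overline L$, a line $\ell$ and a hyperplane $H$, let
$$F(\ell,H,C)=\{x\in\ell\mid x\equiv_H z\text{ for some extreme point }z\text{ of }C\}.$$
These sets are uniformly definable in $\overline L$. Each is also definable in $M$, because by convexity $z\in C$ is extreme just if there is no $v\neq0$ with $z+v,z-v\in C$.

Let $\varphi(x,\ell,H,C)$ say that $H$ is a hyperplane, that $F(\ell,H,C)$ is bounded and has no accumulation point in $\ell$, and that $x\in F(\ell,H,C)$. This is first order by (iv). By $(\dagger)$ it defines only finite sets.

Conversely, let $F\subseteq\ell$ be finite. Choose affine coordinates in which $\ell$ is the first axis. Let $H$ be given by $x_1=0$, and put
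$$C=\Big\{(x,y,0,\dots,0)\ \Big|\ y\ge\sum_{t\in F}|x-t|\Big\}\in\overline L .$$
The sum is a convex piecewise linear function of $x$ whose slope jumps exactly at the points of $F$. The extreme points of $C$ are the corners of its graph, so $F(\ell,H,C)=F$.

(vi). Identify $\ell$ with $K$ as in (iv). Then
$$x\in\mathbb{N}_0\iff\text{there is a finite }F\subseteq\ell\text{ with }x\in F\text{ and }y-1\in F\text{ for all }y\in F\setminus\{0\}.$$
For $x\in\mathbb{N}_0$ take $F=\{0,\dots,x\}$. For any other $x$, such an $F$ would contain the infinitely many elements $x,x-1,x-2,\dots$. By (v), this defines $\mathbb{N}_0$ and hence $\mathbb{Q}$. The structure so induced on $T$ modulo equality of ratios is $(K,+,\cdot,\le,\mathbb{Q})$ for every choice of $o\ne e$. These two parameters can therefore be quantified away. □

For $K=\mathbb{R}$, condition $(\dagger)$ always holds by the Bolzano–Weierstrass theorem. So the lattice of all closed convex subsets of $\mathbb{R}^n$, $n\ge2$, is undecidable. This is Tressl's answer to Grzegorczyk.

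## 4. Posets of closed definable sets

In this section $n\ge2$, and $M$ is either an o-minimal expansion of the ordered $K$-vector space $K$, or the *full structure* on $K=\mathbb{R}$, in which every subset of every $\mathbb{R}^m$ is definable. An **arc** from $p$ to $q$ is the image of a definable continuous injection $\gamma:[0,1]\longrightarrow K^n$ with $\gamma(0)=p$ and $\gamma(1)=q$. Arcs and boxes are definably connected.

**4.1. Reminder on paths.** Let $M$ be o-minimal. A *path* is a definable continuous map $\gamma:[a,b]\longrightarrow K^n$. We use the following standard facts from [vdDries1998].

(a) The domain of a path is a finite union of consecutive closed intervals, on each of which every coordinate of the path is constant or strictly monotone (chapter 3, 1.2).

(b) The image of a path is closed, and an injective path is a homeomorphism onto its image (chapter 6, §1). The image has dimension at most 1, hence empty interior (chapter 4, §1).

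(c) Any two points of a definably connected set are joined by a path in that set (chapter 6, 3.2).

It follows that *distinct points of a definably connected set are joined by an arc in that set.* By (c) and (a) they are joined by a finite chain of arcs. Moreover, the relation "equal or joined by an arc in the set" is transitive: follow the first arc until it first meets the second, and continue along the second. The first meeting point exists because a nonempty closed definable subset of $[0,1]$ has a least element.

**4.2. Lemma.** *Let $M$ be o-minimal and let $U\subseteq K^n$ be definable, open and definably connected. If $\Gamma\subseteq U$ is an arc or a point, then the open set $U\setminus\Gamma$ is definably connected.*

*Proof.* Write $\Gamma=\gamma([0,1])$ for an injective or constant path $\gamma$. Suppose $U\setminus\Gamma$ is the disjoint union of nonempty open definable sets $V$ and $W$. As $\Gamma$ has empty interior, $U\subseteq\overline V\cup\overline W$. Since $U$ is definably connected, the set
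$$Z=U\cap\overline V\cap\overline W$$
is nonempty. It misses $V$ and $W$, so $Z\subseteq\Gamma$. Let $t$ be least with $p:=\gamma(t)\in Z$.

After reflecting some coordinates, there is an open box $B$ with $p\in B\subseteq U$ such that

$(**)$ $Z\cap B$ is a chain in the componentwise order of $K^n$, with least element $p$.

This is trivial if $Z=\{p\}$. Otherwise $\gamma$ is injective and $t<1$. By 4.1(a) there is some $s\in(t,1]$ such that, after reflections, all coordinates of $\gamma$ are nondecreasing on $[t,s]$. Take $B$ so small that it misses the closed set $\gamma([s,1])$. Then $Z\cap B\subseteq\gamma([t,s])$, which gives $(**)$.

Now $B_0=\{x\in B\mid x_1<p_1\text{ or }x_2<p_2\}$ is a union of two intersecting boxes, and it misses $Z$. From a point $x\in B\setminus Z$ we can move inside $B$ to $B_0$ by decreasing $x_1$ only, or by decreasing $x_2$ only. Apart from $x$, every point of the first route is incomparable with every point of the second. By $(**)$, one of the routes misses $Z$. Hence $B\setminus Z$ is definably connected.

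But $\overline V$ and $\overline W$ split $B\setminus Z$ into two disjoint, relatively closed, definable parts. Both are nonempty, since the neighbourhood $B$ of $p$ meets $V$ and $W$. This is a contradiction. □

**4.3. Corollary.** *Let $O\subseteq K^n$ be definable, open and definably connected. For distinct points $p_1,q_1,\dots,p_k,q_k\in O$ there are pairwise disjoint arcs $\Gamma_i\subseteq O$ from $p_i$ to $q_i$.*[^2]

[^2]: This statement and the induction are from [Tressl2016, 6.1]. The proof of the underlying claim, our 4.2, is left to the reader there.

*Proof.* Let $M$ be o-minimal and argue by induction on $k$. By 4.2, deleting the points $p_i,q_i$ with $i<k$ from $O$ leaves a definably connected set. By 4.1 this set contains an arc $\Gamma_k$ from $p_k$ to $q_k$. By 4.2 again, the induction hypothesis applies to the remaining points in $O\setminus\Gamma_k$.

Now let $M$ be the full structure. The points that can be reached from $p_1$ by a finite chain of overlapping open boxes in $O$ form a clopen subset of $O$, hence all of $O$. So the given points lie in a connected finite union of open boxes contained in $O$. Apply the first case to this union in the ordered $\mathbb{R}$-vector space $\mathbb{R}$, which is o-minimal [vdDries1998, chapter 1, §7]. □

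**4.4. Theorem.** *Let $O\subseteq K^n$ be nonempty, definable, open and definably connected. Let $L$ be any family of definable sets closed in $O$ that contains all finite subsets of $O$ and all finite disjoint unions of arcs in $O$. Then the relation "$A$ and $B$ are finite and of the same size" is 0-definable in $(L,\subseteq)$, and $(L,\subseteq)$ interprets $(\mathbb{N},+,\cdot)$ without parameters. The formulas do not depend on $M$, $n$, $O$ or $L$.*

*Proof.* We check the two conditions of 2.2.

(a). Let $C$ be the union of the arcs $\Gamma_i$ from 4.3. If $C$ is the disjoint union of two members of $L$, then each $\Gamma_i$ lies in one of them, being definably connected. On the other hand, $\Gamma_i$ and $C\setminus\Gamma_i$ are both in $L$. So the classes of $\sim_C$ are exactly the $\Gamma_i$.

(b). Let $S\subseteq O$ be a segment with distinct endpoints and let $B\in L$ be an $L$-discrete subset of $S$. Then $B$ is closed in $S$. Each $p\in B$ is isolated in $B$, because $B\setminus\{p\}$ is closed in $O$. Hence $B$ is finite: by o-minimality in the first case, and by compactness of $S$ in the second. □

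**4.5.** *Remark.* Theorem 4.4 contains [Tressl2016, 6.2]. The lattices considered there contain every closed definable subset of a finite union of definably homeomorphic copies of $[0,1]$ in $O$. They therefore contain all finite unions of arcs in $O$, by 4.1(b) or by compactness. They also contain all finite subsets of $O$, since each point of $O$ lies on an arc in $O$.

Three requirements of that theorem have been dropped. The poset $L$ need not be a lattice, and no element has to be named for the interpretation. For the full structure, we also do not assume condition (a) of [Tressl2016, 4.5], which asks that $L$ contain all closed subsets of each member satisfying Tressl's interval formula.

## 5. Tressl's paper and earlier work

We first compare the proofs for closed sets. In [Tressl2016], theorem 6.2 rests on two preparatory developments. One is the interval formula of §4 there, with two recognition theorems: an order-theoretic reconstruction of $[0,1]_{\mathbb{R}}$ and an argument by cell decomposition. The other is the chain 2.2, 2.3, 2.7, 3.3 there, which codes finite sets of integers on an arc and reaches multiplication through divisibility. Our proposition 2.2 replaces both. We keep Tressl's witnesses for equal size, namely disjoint arcs matching $A\setminus B$ with $B\setminus A$. Most of our section 4 proves the existence of these arcs, which both arguments need.

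For convex sets we stay closer to [Tressl2016, 5.2]. Describing closures by segments, testing boundedness by projections, and coding finite sets as projections of extreme points are all ideas from that proof. It goes on to define the class of polytopes. This is unnecessary, because $(\dagger)$ can be applied to the one projection that is used. It obtains the field from the coordinatisation of affine planes, where we use the intercept theorem for parallel hyperplanes. Finally, it reaches $\mathbb{Q}$ by interpreting the polynomial ring over $K$ through [Bauval1985] and then defining $\mathbb{Q}$ in that ring. We use instead the folklore definition of $\mathbb{N}_0$ by finite sets closed under predecessor.

Counting by means of connected components goes back to [Grzego1951], and the definitions of sum and product in 2.2 belong to that tradition; see also [Davis2013]. For the lattice of *all* closed subsets of $\mathbb{R}^n$, an interpretation without parameters is already known. In [KudSel2017, §3.2] Grzegorczyk's construction is presented in this form and extended to second order arithmetic, reproving a result of [HeJoRT1977]. That construction uses the definability of topological connectedness in the lattice. In the posets of 4.4, a disconnected member need not split into two members, and the test $(*)$ is designed to be indifferent to this. Its shape, a comparison with all candidates of which one is known to be good, resembles the way standard models of arithmetic are singled out in degree structures, as in [NiShSl1998].

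Strong definability results for languages with a convexity predicate are proved in [Davis2006]. There the variables range over a class of regions containing all simple polygons, so non-convex sets are available as codes, which is not the case in 3.1.
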